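\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Singularities of Rational Surfaces\\ from the Ranks of Two Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'erez-D\'{\i}az, Sendra and Villarino showed that the parameter plane of a rational surface, minus the base points, can be decomposed according to the multiplicity of the image point without computing the implicit equation. We give a short proof. One identity, valid at special and generic points alike, expresses the multiplicity through the ranks of two explicit matrices. The decomposition is then read from their minors. The parametrization may be improper, have arbitrary base points and contract curves.
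\end{abstract}

\section{Introduction}\label{sec-intro}

To draw a parametrized surface, or to intersect it with another one, it is useful to know which parameter values produce singular points, and with what multiplicity. If the implicit equation is available, one substitutes the parametrization into its derivatives. We are concerned with obtaining the same information from the parametrization alone.

For rational curves this is done, for example, in \cite{CWL} and \cite{PD}. For surfaces, P\'erez-D\'{\i}az, Sendra and Villarino \cite{PSV} solved the following problem.

\medskip
\noindent\underline{\sf Problem statement}
\begin{itemize}
\item The input consists of forms $p_1,\ldots,p_4\in\K[t,s,v]$ of a common degree $n$, with $\gcd(p_1,\ldots,p_4)=1$, such that $\cP=(p_1:\cdots:p_4)$ parametrizes a surface $\cS\subset\PP^3(\K)$, not necessarily birationally. The field $\K$ is algebraically closed of characteristic zero.
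\item Let $\fB$ be the finite set of base points, that is, of common zeros of the $p_i$. The output is the decomposition $\PP^2(\K)\setminus\fB=\bigcup_k\fS_k$, where $\fS_k$ consists of those $\alpha$ for which $\cP(\alpha)$ has multiplicity $k$ on $\cS$.
\end{itemize}
As in \cite{PSV}, the points of $\fS_k$ with $k>1$ are called {\sf $\cP$-singularities}.

\begin{theorem}[\cite{PSV}]\label{th-main}
There is an algorithm that, given $\cP$, describes all the sets $\fS_k$ by finitely many polynomial equations and inequations, without computing the implicit equation of $\cS$.
\end{theorem}

The proof in \cite{PSV} has two parts. The first, based on \cite{PS05} and \cite{PS08}, relates the multiplicity of a point $A$ to the degree of the map $\Phi_A$ obtained by composing $\cP$ with the projection from $A$. The second follows this degree as $A$ moves. There the degree is read from the primitive part of a resultant, and primitive parts do not commute with specialization. So one has to construct five exceptional sets, split them into irreducible components, start again on each component, and treat the line at infinity separately.

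We replace that analysis by the identity
\[
\deg(\cP)\cdot\bigl(\deg(\cS)-\mult(A,\cS)\bigr)=\rank M_1(A)-\rank M_0(A),
\]
where $M_0$ and $M_1$ are Macaulay matrices whose entries are polynomial in $A$. Minors do commute with specialization, so nothing has to be recomputed at special points. The algorithm needs no gcd, factorization, recursion or general position. Apart from basic algebra, the proof uses only B\'ezout's theorem for plane curves. Our aim is a simpler proof, and we make no claim about speed in practice.

Several ingredients are known. The relation between multiplicity and projection is classical \cite[(5.11)]{Mumford}, and its use for this problem is taken from \cite{PSV}. Chen and Wang \cite[Section 3]{CW} apply B\'ezout's theorem to the pull-backs of two general planes through a given point; their count presupposes that $\cP$ is birational and that the pull-backs have no common component. The analogous count for $\deg(\cS)$ is discussed in \cite{CPS}. Discarding a base locus by saturation or localization is the usual way of computing degrees of rational maps (see \cite{EJP}, \cite{Helmer}), and our Lemma \ref{lem-count} is a version of it in one fixed degree. Botbol, Bus\'e and Chardin \cite{BBC} stratify the parameter plane by the rank of a matrix of syzygies. They assume that $\cP$ is birational with a locally complete intersection base locus, and their ranks measure the fibres of the graph of $\cP$. Jia, Chen and Yao \cite{JCY} compute singularities and their orders by moving planes; we know that work only through its abstract. What we add is the identity above, which needs neither syzygies nor any hypothesis on base points or fibres.

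Section \ref{sec-notation} fixes the notation. Section \ref{sec-formula} proves the general formula of \cite{PSV} and the rank identity. Theorem \ref{th-main} is deduced in Section \ref{sec-sing}, and Section \ref{sec-alg} lists the steps of the algorithm and gives an example. Numbered references to \cite{PSV} follow its 2011 arXiv version.

\section{Notation, general assumption and strategy}\label{sec-notation}

Let $F(x_1,\ldots,x_4)$ be the irreducible form defining $\cS$, and let $d$ be its degree. The algorithm never uses $F$. The multiplicity $\mult(A,\cS)$ is the order of $F$ at $A$, so it is $0$ when $A\notin\cS$. We identify the function field of $\PP^2$ with $\K(t,s)$ by setting $v=1$. If the image of a rational map from $\PP^2$ is a surface, the degree of the map is the degree of $\K(t,s)$ over the function field of that surface. Otherwise we define the degree to be $0$. We put $e=\deg(\cP)$. A subscript on a graded ring or ideal denotes its part of that degree.

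We use B\'ezout's theorem in the form in which it is proved in \cite[\S5.3, with \S2.9]{Fulton}.

\medskip
\noindent{\sf B\'ezout's theorem.} {\it Let $\FF$ be an algebraically closed field, let $f,g\in\FF[t,s,v]$ be coprime forms of degree $r$, and let $\ell$ be a linear form vanishing at none of their common zeros $x\in\PP^2(\FF)$. For $j\ge 2r$, division by $\ell^j$ gives an isomorphism
\[
\bigl(\FF[t,s,v]/(f,g)\bigr)_j\;\cong\;\prod_x\cO_x/(f,g)
\]
of vector spaces of dimension $r^2$.}

\medskip
\noindent Here $\cO_x$ is the local ring of the plane at $x$, and $I_x(f,g)=\dim\cO_x/(f,g)$ is the intersection number. For $r=0$ both spaces are zero.

\begin{center}{\sf General assumption}\end{center}

We assume that any two of the $p_i$ are linearly independent. If they are not, $\cS$ is a plane and $\fS_1=\PP^2(\K)\setminus\fB$.

\begin{center}{\sf Strategy}\end{center}

Let $A=(a_1:a_2:a_3:a_4)$ with $a_4\ne0$; the other points are reached by permuting the coordinates. We set
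\[
q_i=a_4p_i-a_ip_4\quad(i=1,2,3),\qquad
\Phi_A=(\chi_1,\chi_2)=\Bigl(\frac{q_2}{q_1},\frac{q_3}{q_1}\Bigr).
\]
The general assumption serves only to ensure that $q_1\ne0$. Let $X_1,X_2$ be new variables, let $\LL=\K(X_1,X_2)$, and put
\begin{equation}\label{eq-fg}
f=q_2-X_1q_1,\qquad g=q_3-X_2q_1 .
\end{equation}
The generic fibre of $\Phi_A$ is the part of $\{f=g=0\}$ where $q_1\ne0$. The rest consists of the base points and the preimage of $A$. It may be nonreduced or contain curves, and we never analyze it. A fixed power of $q_1$ annihilates its finite part, and its curves cancel when two ranks are subtracted.

\section{The multiplicity formula}\label{sec-formula}

In this section $A$ is fixed, with $a_4\neq0$, and $m=\mult(A,\cS)$. We first relate $m$ to $\deg(\Phi_A)$, and then express that degree by ranks. Let $\fg_i$ be the numerator of $\chi_i(t,s)-\chi_i(h_1,h_2)$, where $h=(h_1,h_2)$ is a pair of new variables.

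\begin{theorem}\label{th-formula} {\sf (The general formula)}
\begin{enumerate}
\item $\deg(\Phi_A)=e\,(d-m)$.
\item $m=d$ if and only if $\gcd(\fg_1,\fg_2)$ has positive degree in $\{t,s\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After a linear change of coordinates, $A=(0:0:0:1)$ and $\cP=(q_1:q_2:q_3:p_4)$. Then $F$ has degree $d-m$ in $x_4$. Since $q_1\ne0$, the polynomial $G(y,z,w)=F(1,y,z,w)$ is irreducible, of degree $d-m$ in $w$. It generates the ideal of relations among the generators $\chi_1,\chi_2,p_4/q_1$ of $\K(\cS)$. Hence $\chi_1,\chi_2$ are algebraically dependent exactly when $m=d$, and then both sides of (1) are zero. If $m<d$, then $G(\chi_1,\chi_2,w)$ is irreducible over $\K(\chi_1,\chi_2)$ by Gauss's lemma, so
\[
\deg(\Phi_A)=[\K(t,s):\K(\cS)]\,[\K(\cS):\K(\chi_1,\chi_2)]=e\,(d-m).
\]

(2) Write $\chi_i=U_i/D_i$ in lowest terms. Up to a nonzero factor in $\K(h)$ we have $\fg_i=U_i-\chi_i(h)D_i$. The gcd has positive degree in $\{t,s\}$ exactly when $\fg_1,\fg_2$ have infinitely many common zeros over $\overline{\K(h)}$. A common zero with $D_i=0$ also has $U_i=0$, so there are finitely many of those. The others form the fibre of $\Phi_A$ through the generic point $h$. This fibre is infinite exactly when $\chi_1,\chi_2$ are algebraically dependent, that is, when $m=d$.
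\end{proof}

\begin{remark}
This contains \cite[Theorem 3.2]{PSV}, where $\Phi_A$ is written $\Phi_{2,3}(A)$. Indeed, we used only $q_1\ne0$, which holds whenever the affine surface is not a plane parallel to a coordinate plane. The conditions imposed there at $(0:1:0)$ are not needed. Part (2) plays no role below.
\end{remark}

From now on let $N=n^2+1$ and $\nu=nN+2n$.

\begin{lemma}\label{lem-count}
Let $f,g,q$ be any nonzero forms of degree $n$ in $\FF[t,s,v]$, with $\FF$ algebraically closed, such that $\gcd(f,g)$ divides $q$. Then
\[
\dim\,(f,g,q^N)_\nu-\dim\,(f,g)_\nu=\sum_{x\,:\,q(x)\ne0}I_x(f,g).
\]
\end{lemma}

\begin{proof}
Let $c=\gcd(f,g)$ and write $f=c\bar f$, $g=c\bar g$, $q^N=cu$. Note that $q^{n^2}$ divides $u$. Dividing both ideals by $c$, we see that the left side is the rank of multiplication by $u$ on $\FF[t,s,v]/(\bar f,\bar g)$, from degree $2n$ to degree $2n+\deg u$. By B\'ezout's theorem, this is the sum of the ranks of multiplication by $u$ on the local algebras $B_x=\cO_x/(\bar f,\bar g)$, and $\dim B_x\le n^2$.

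If $q(x)=0$, then $q$ is nilpotent in $B_x$. Hence $q^{n^2}=0$ in $B_x$, and the rank is $0$. If $q(x)\ne0$, then $c$ and $u$ are units at $x$, and the rank is $\dim B_x=I_x(f,g)$.
\end{proof}

\begin{definition}\label{def-M}
Let $f,g$ be as in \eqref{eq-fg}. The columns of $M_0(A)$ are the coefficient vectors of the forms $\mu f$ and $\mu g$, where $\mu$ runs over the monomials of degree $\nu-n$ in $t,s,v$. The matrix $M_1(A)$ has these columns and also the coefficient vectors of the forms $\mu q_1^N$, where $\mu$ runs over the monomials of degree $2n$. Taking ranks over $\LL$, we put
\[
\rho(A)=\rank M_1(A)-\rank M_0(A).
\]
\end{definition}

The sizes of the two matrices depend only on $n$. Their entries are polynomials in $X_1,X_2$ and $a_1,\ldots,a_4$, and each column is homogeneous in the $a_i$.

\begin{theorem}\label{th-rank} {\sf (The rank formula)}
For every $A\in\PP^3(\K)$ with $a_4\ne0$,
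\[
\rho(A)=e\,\bigl(d-\mult(A,\cS)\bigr).
\]
\end{theorem}

\begin{proof}
The gcd of $f$ and $g$ in $\K[X_1,X_2,t,s,v]$ is free of $X_2$ because it divides $f$, and free of $X_1$ because it divides $g$. So it divides $-q_1$, the coefficient of $X_1$ in $f$. It remains a gcd over $\LL$, by Gauss's lemma, and hence over $\overline\LL$. Thus Lemma \ref{lem-count} applies with $q=q_1$. If $\Lambda$ is the coordinate ring of the affine variety $\PP^2(\K)\setminus\{q_1=0\}$, the lemma says that
\[
\rho(A)=\dim_\LL E,\qquad\text{where}\quad E=(\Lambda\otimes_\K\LL)/(\chi_1-X_1,\ \chi_2-X_2).
\]
Now $E$ is the ring obtained from $\Lambda$ by inverting $H(\chi_1,\chi_2)$ for every nonzero $H\in\K[X_1,X_2]$. If $\chi_1,\chi_2$ are algebraically dependent, then $E=0$. Otherwise $\Lambda\subset E\subset\K(t,s)$, and $E$ is algebraic over its subfield $\K(\chi_1,\chi_2)\cong\LL$. So $E$ is a field, and $E=\K(t,s)$. In both cases $\dim_\LL E=\deg(\Phi_A)$, and Theorem \ref{th-formula}\,(1) finishes the proof.
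\end{proof}

\section{Computing the $\cP$-singularities}\label{sec-sing}

In this section we substitute $A=\cP(\alpha)$ into the two matrices, where $\alpha=(t^*:s^*:v^*)$ is a triple of new variables. For $l=0,1$ and $j\ge0$, expand the minors of order $j+1$ of $M_l(\cP(\alpha))$ as polynomials in $X_1,X_2$. Their coefficients are forms in $\alpha$. Let $V_{l,j}\subset\PP^2(\K)$ be the common zero set of these forms, and let $V_{l,-1}=\emptyset$. Then
\[
W_{l,j}=V_{l,j}\setminus V_{l,j-1}
\]
is exactly the set of parameter values at which $M_l(\cP(\alpha))$ has rank $j$.

\begin{proof}[Proof of Theorem \ref{th-main}]
We first find $e$ and $d$. Let $\rho_{\rm on}$ be the difference of the ranks of $M_1(\cP(\alpha))$ and $M_0(\cP(\alpha))$ for indeterminate $\alpha$. Both ranks are attained on a dense open set of parameter values, and this set meets the preimage of the smooth locus of $\cS$. Hence $\rho_{\rm on}=e(d-1)$ by Theorem \ref{th-rank}. The same theorem gives $\rho\le\rho_{\rm on}$ on $\cS$ and $\rho=ed$ outside $\cS$. Evaluate $\rho$ at the points $(a_1:a_2:a_3:1)$, $a_i\in\mathbb N$, in order of increasing $a_1+a_2+a_3$, until a value $\rho_{\rm off}>\rho_{\rm on}$ appears. This happens because $\mathbb N^3$ is dense in $\K^3$. Then
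\begin{equation}\label{eq-ed}
e=\rho_{\rm off}-\rho_{\rm on},\qquad d=\rho_{\rm off}/e .
\end{equation}

By Theorem \ref{th-rank} again, for $k=1,\ldots,d$,
\begin{equation}\label{eq-strata}
\fS_k\cap\{p_4\ne0\}=\{p_4\ne0\}\cap\bigcup_{j}\bigl(W_{0,j}\cap W_{1,\,j+e(d-k)}\bigr),
\end{equation}
where $0\le j\le\binom{\nu+2}{2}$. Exchanging $p_4$ with $p_i$ changes neither $d$, $e$ nor the sets $\fS_k$, and gives $\fS_k\cap\{p_i\ne0\}$ in the same way. The four sets $\{p_i\ne0\}$ cover $\PP^2(\K)\setminus\fB$.
\end{proof}

The matrices are evaluated only at $\cP(\alpha)$ and at finitely many integer points, so no polynomial in the coordinates of $\PP^3$ is ever computed. Formula \eqref{eq-strata} includes the parameter values at infinity. For $k=1$ it gives the exact set of simple points, which makes the auxiliary set $\Delta^*$ of \cite[Theorem 4.4]{PSV} unnecessary.

The proof is now complete. The next two remarks concern only the size of the computation.

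\begin{remark}
The minors need not be listed. For a matrix $M$ over a field, put $\widetilde M=\left(\begin{smallmatrix}0&M\\ M^T&0\end{smallmatrix}\right)$ and $Y={\rm diag}(1,y,y^2,\ldots)$. Mulmuley \cite{Mulmuley} showed that, for new variables $y$ and $z$,
\[
\deg_z\det(I+zY\widetilde M)=2\rank M .
\]
So the coefficients of one determinant describe all the $V_{l,j}$ for a given $l$. The matrix has size $n^{O(1)}$, and its entries have degree $n^{O(1)}$ in seven variables, so the determinant can be interpolated. Also $d\le\rho_{\rm off}\le n^2$, so the search for $\rho_{\rm off}$ may be confined to $\{0,\ldots,n^2\}^3$. In this form the algorithm takes $n^{O(1)}$ operations in $\K$.
\end{remark}

\begin{remark}
One may replace $q_1^N$ by the Jacobian determinant $J$ of $f,g,q_1$, and $\nu$ by $5n-3$. The matrices then have $O(n^2)$ rows and columns. To see this, follow the proof of Lemma \ref{lem-count} with $u=J/c$, in coordinates such that no common zero of $\bar f,\bar g$ lies on $v=0$. At $v=1$, Euler's identity and column operations give
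\[
u\equiv n\,c\,q_1\,\delta \pmod{\bar f,\bar g},\qquad \delta=\bar f_t\bar g_s-\bar f_s\bar g_t .
\]
If $q_1(x)\ne0$, the intersection at $x$ is transversal because $E$ is separable over $\LL$, so $u$ is a unit in $B_x$. If $q_1(x)=0$, then $u=0$ in $B_x$, because the Jacobian of a zero-dimensional local complete intersection is annihilated by the maximal ideal \cite{SS}.
\end{remark}

\section{Algorithm and Example}\label{sec-alg}

We collect the steps of the proof and then check the formula on the surface studied in \cite{PSV}.

\medskip
\noindent\underline{\sf Algorithm}

\medskip
\noindent{\sf [Step 0.]} If two of the $p_i$ are linearly dependent, return $\fS_1=\PP^2(\K)\setminus\fB$.

\smallskip
\noindent{\sf [Step 1.]} Form $M_0(\cP(\alpha))$ and $M_1(\cP(\alpha))$ (see Definition \ref{def-M}), and compute $\rho_{\rm on}$.

\smallskip
\noindent{\sf [Step 2.]} Evaluate $\rho$ at integer points until it exceeds $\rho_{\rm on}$, and obtain $e,d$ from \eqref{eq-ed}.

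\smallskip
\noindent{\sf [Step 3.]} For $i=1,\ldots,4$, exchange $p_i$ and $p_4$ in $\cP$ and write down the sets \eqref{eq-strata}. For each $k$, return the union of the four sets as $\fS_k$.

\begin{example}
After a linear change of coordinates in $\PP^3$, the parametrization of \cite[Example 6.1]{PSV} is
\[
\cP=(s^2:t^2+v^2:sv:tv),\qquad \fB=\emptyset .
\]
By hand it is easier to evaluate $\rho$ from the right side of Lemma \ref{lem-count} than from minors. For $A=\cP(t_0,s_0,v_0)$, the scheme $\Gamma=\{q_1=q_2=q_3=0\}$ is as follows, where $\lambda\in\K$ depends on $A$.
\[
\begin{array}{l|l|c}
(t_0:s_0:v_0)&\Gamma&\text{length of }\Gamma\\ \hline
s_0v_0\ne0&\text{one reduced point}&1\\
v_0=0,\ s_0\ne0&v=t^2-\lambda s^2=0&2\\
s_0=0,\ t_0v_0\ne0&s=t^2+v^2-\lambda tv=0&2\\
(1:0:0),\ (0:0:1)&s^2=sv=tv=0&3
\end{array}
\]
At each point of $\Gamma$ the ideal $(q_1,q_2,q_3)$ is generated by two elements. So there is a local relation $\sum b_iq_i=0$ in which some $b_i$ is a unit. Then $b_1+b_2X_1+b_3X_2$ is a unit whose product with $q_1$ lies in $(f,g)$, and so $f,g$ generate that ideal. By B\'ezout's theorem, $\rho(A)=4-{\rm length}(\Gamma)$. Thus $\rho_{\rm on}=3$. For $A=(1:0:0:1)$ the scheme $\Gamma$ is empty, so $\rho_{\rm off}=4$. Therefore $e=1$, $d=4$, and
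\[
\fS_1=\{sv\ne0\},\qquad \fS_2=\{sv=0\}\setminus\fS_3,\qquad \fS_3=\{(1:0:0),(0:0:1)\}.
\]
This agrees with the implicit equation $x_1x_2x_3^2=x_3^4+x_1^2x_4^2$. In particular, the values $(1:\pm1:0)$, which the 2011 version of \cite{PSV} lists as simple, give a double point.
\end{example}

\end{document}
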